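\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\qand}{\quad\textrm{and}\quad}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

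\title[Extremes along arbitrary sets of heights]{Extreme value laws on spheres and quadrics along arbitrary sets of heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quality of the best intrinsic rational approximations on $S^d$,
sampled along an arbitrary compact set of heights. For every $d\ge1$ we prove that
its minimum, normalised by an explicit capacity $N$ of the set, follows a Weibull
law up to an error $O(\log N/N)$, and that the associated counting function is
approximately compound Poisson. This removes the sparseness assumption and the
restriction $d\geq 3$ from the theorems of Gorodnik and Ouaggag. The results extend
to all smooth rational quadrics with a rational point. Four rates of convergence
occur, and each of them is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$, and equip the unit sphere $S^d\subset\bR^{d+1}$ with its uniform
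probability measure $\mu_{S^d}$. We are interested in how well a random point
$\alpha\in S^d$ is approximated by the rational points of the sphere itself. The
Dirichlet theorem of Kleinbock and Merrill \cite{KMe} says that the quantities
\[
k_t(\alpha):=\min\Big\{\sqrt{q\,e^t}\,\Big\|\alpha-\frac pq\Big\|\;:\;
p\in\bZ^{d+1},\ q\in\mathbb N,\ \frac pq\in S^d,\ q<e^t\Big\}
\]
are bounded uniformly in $\alpha$ and $t>0$ (we set $\min\emptyset=+\infty$). Their
small values along a set of times $\bT\subset[0,\infty)$ are recorded by
\[
\widetilde k_{\bT}(\alpha):=\inf_{t\in\bT}k_t(\alpha)\qand
\cK_{\bT}(\alpha,\tau):=\#\{t\in\bT:\;k_t(\alpha)<\tau\}.
\]
Gorodnik and Ouaggag \cite{GO} proved that there is $m_d>0$ such that, for all $\xi>0$,
\begin{gather}
\mu_{S^d}\big(|\bT_n|^{1/d}\,\widetilde k_{\bT_n}<\xi\big)\longrightarrow 1-e^{-m_d\xi^d},\label{eq:GO1}\\
\cK_{\bT_n}\big(\cdot,|\bT_n|^{-1/d}\xi\big)\Longrightarrow\Poi(m_d\xi^d),\label{eq:GO2}
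\end{gather}
provided that $d\geq3$ and that the $\bT_n$ are finite sets, with $|\bT_n|\to\infty$,
whose least element and least gap grow faster than $\log|\bT_n|$.

We shall make no assumption on the dimension or on the spacing of the times. The
cardinality then has to be replaced by another measure of size. We define the
\emph{capacity} of a nonempty compact set $\bT\subset[0,\infty)$ by
\begin{equation}\label{eq:cap}
N(\bT):=1+\frac d2\Leb(\bT)+\sum_{\ell}\big(1-e^{-d\ell/2}\big),
\end{equation}
where $\ell$ runs over the lengths of the gaps of $\bT$, that is, of the bounded
components of $\bR\setminus\bT$.

\begin{thm}\label{th:sphere}
Let $d\geq1$. There exists $m_d>0$ such that for every nonempty compact set
$\bT\subset[0,\infty)$, with $N=N(\bT)$,
\[
\sup_{\xi>0}\Big|\mu_{S^d}\big(N^{1/d}\,\widetilde k_{\bT}<\xi\big)-\big(1-e^{-m_d\xi^d}\big)\Big|
\ll_d\frac{\log 2N}{N}.
\]
The reverse inequality holds along a sequence of finite sets with $N\to\infty$.
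\end{thm}

The constant is explicit. The number of rational points of $S^d$ with denominator at
most $R$ is asymptotic to $\gamma_dR^d$ for some $\gamma_d>0$ (see
\cite{Lehmer,Duke,Kelmer}), and we show that
\begin{equation}\label{eq:md}
m_d=2\gamma_dv_d,
\end{equation}
where $v_d$ is the volume of the unit ball of $\bR^d$ divided by the area of $S^d$.
Since $\gamma_1=4/\pi$ and $\gamma_2=3/(2\mathsf G)$, where $\mathsf G$ is Catalan's
constant, we get $m_1=8/\pi^2$ and $m_2=3/(4\mathsf G)$.

Theorem \ref{th:sphere} is a special case of a result about arbitrary quadrics. Let $Q$
be a nondegenerate rational quadratic form in $d+2$ variables whose Witt index $w$ over
$\bQ$ is at least $1$, and let $S$ be the real projective quadric $\{Q=0\}$. We fix a
Euclidean norm on $\bR^{d+2}$ which is \emph{adapted} to $Q$, in the sense that $Q$ is
proportional to $\sum\pm z_i^2$ in some orthonormal basis. The height $H(r)$ of
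$r\in S(\bQ)$ is the norm of a primitive integral vector representing $r$. For unit
vectors we put $\dist([z],[z']):=\sqrt2\min_\pm\|z\pm z'\|$, and we denote by $\mu_S$ the
normalised Riemannian volume of $S$. Let
\[
k_t(\alpha):=\min\big\{\sqrt{H(r)e^t}\,\dist(\alpha,r):\;r\in S(\bQ),\ H(r)<e^t\big\}.
\]
The sphere is the case $Q(p,q)=\sum p_i^2-q^2$ and $\|(p,q)\|^2=(\sum p_i^2+q^2)/2$.

We divide quadrics into four types and attach to each type two functions $\Phi$ and
$\eps$. For $N\geq8$, let $\tau_N$ be the least positive solution of $N\Phi(\tau)=1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|c}
\text{type}&&\Phi(\tau)&\eps(\tau)&\text{order of }\eps(\tau_N)\\ \hline
\mathrm{I}&w=1&\tau^d&\tau^d\log(1/\tau)&N^{-1}\log N\\
\mathrm{II}&w\geq2,\ d\geq3,\ (d,w)\neq(4,3)&\tau^d&\tau^{d-2}&N^{-1+2/d}\\
\mathrm{III}&(d,w)=(4,3)&\tau^4&\tau^2\log(1/\tau)&N^{-1/2}\log N\\
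\mathrm{IV}&(d,w)=(2,2)&\tau^2\log(1/\tau)&1/\log(1/\tau)&1/\log N
\end{array}
\]
Type I consists of the quadrics without rational lines and includes the spheres. Type
III is the Klein quadric and type IV is $\bP^1\times\bP^1$. We have $\tau_N=N^{-1/d}$,
except in type IV, where $\tau_N\sim(\frac12N\log N)^{-1/2}$.

\begin{thm}\label{th:weibull}
There exists $m>0$, depending only on $Q$ and the norm, such that for every compact set
$\bT\subset[0,\infty)$ with $N=N(\bT)\geq8$,
\begin{equation}\label{eq:weibull}
\sup_{\xi>0}\Big|\mu_S\big(\widetilde k_{\bT}<\xi\tau_N\big)-\big(1-e^{-m\xi^d}\big)\Big|\ll\eps(\tau_N).
\end{equation}
For every quadric, the reverse inequality holds along a sequence of finite sets with
$N\to\infty$.
\end{thm}

Here and below, implied constants depend only on $Q$ and the norm.

A single good approximant keeps $k_t$ small during a whole interval of time, so the
counting function is in general not Poissonian. It is these intervals which behave like
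a Poisson process. Consider the measure
\[
d\nu(s,s'):=\tfrac{d^2}{4}\,e^{-d(s'-s)/2}\,ds\,ds',\qquad s<s',
\]
on the set of open intervals $I=(s,s')$. For a finite Borel measure $\omega$ on
$[0,\infty)$ we put
\[
\cK_\omega(\alpha,\tau):=\omega\big(\{t:\;k_t(\alpha)<\tau\}\big)\qand
\cK^*_\omega(\tau):=\sum_I\omega(I),
\]
where $I$ runs over a Poisson process of intensity $m\Phi(\tau)\nu$.

\begin{thm}\label{th:poisson}
Let $\omega\neq0$ have compact support $\bT$, let $0<\tau\leq1/2$, and put
$\lambda:=m\Phi(\tau)N(\bT)$. Then
\[
\sup_{\xi\geq0}\Big|\mu_S\big(\cK_\omega(\cdot,\tau)>\xi\big)-\bP\big(\cK_\omega^*(\tau)>\xi\big)\Big|
\ll(1+\lambda)\,\eps(\tau).
\]
\end{thm}

We do not claim that the dependence on $\lambda$ is optimal. When $\omega$ is the counting
measure of a finite set $\bT$, the law of $\cK_\omega^*(\tau)$ is that of
\begin{equation}\label{eq:compound}
\sum_{l\geq1}l\cdot\Poi\big(m\Phi(\tau)N_l(\bT)\big),\qquad
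N_l(\bT):=\nu\big(\{I:\;|I\cap\bT|=l\}\big),
\end{equation}
with independent summands. For example, if $\bT_n=\{h,2h,\dots,nh\}$ and
$\theta=e^{-dh/2}$, then $N_l(\bT_n)/n\to(1-\theta)^2\theta^{l-1}$, so that the small
values come in clusters of geometrically distributed size. We also obtain the exact
range of validity of the conclusions of \cite{GO}.

\begin{cor}\label{cor:iff}
Let $d\geq1$ and let $\bT_n\subset[0,\infty)$ be finite sets with $|\bT_n|\to\infty$. Each
of the statements \eqref{eq:GO1} and \eqref{eq:GO2} holds for all $\xi>0$ if and only if,
for every $R>0$, the number of gaps of $\bT_n$ of length at most $R$ is $o(|\bT_n|)$.
\end{cor}

The study of Diophantine approximation through cusp excursions was developed by Sullivan
\cite{Sullivan}, Dani \cite{Dani} and Kleinbock and Margulis \cite{KM99}. For spheres and
quadrics this dictionary is due to Dru\c tu \cite{Drutu}, Kleinbock and Merrill
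\cite{KMe}, and Fishman, Kleinbock, Merrill and Simmons \cite{FKMS}, who also found that
type IV is exceptional for Khintchine's theorem. Extreme value laws for geodesics are
known for the modular surface \cite{Pollicott}, for some Bianchi orbifolds \cite{BP} and
for the theta group \cite{KLL}. Dolgopyat, Fayad and Liu \cite{DFL} proved Poisson and
Gumbel laws for the excursions of a Liouville-random geodesic in a hyperbolic manifold of
finite volume. This is a counterpart, without a rate, of the case of Theorem
\ref{th:sphere} in which $\bT$ is an interval. The results closest to ours are those of
\cite{GO}, which build on the work of Bj\"orklund and Gorodnik \cite{BG} on sparse
samples in the space of unimodular lattices.

The proofs in \cite{BG,GO} use the method of moments and equidistribution of all orders.
We need only the exponential decay of correlations of two functions. Combined with
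Margulis' thickening argument (see \cite{KM96}), it makes the whole past almost
independent of the whole future. We then replace the contributions of the unit time
intervals by independent ones, one at a time, as in Lindeberg's method. The resulting
error terms are those familiar from the Chen--Stein method \cite{AGG}. The rate is thus
decided by the probability of seeing two different good approximants at nearby times. For
the light cone, second moments were studied by Kelmer and Yu \cite{KY}, but in general
Siegel transforms need not be square integrable, or even integrable \cite{Pfitscher}. We
therefore separate two kinds of pairs. Non-orthogonal pairs satisfy a quasi-independence
estimate like Sullivan's, which we prove by unfolding, in the spirit of Schmidt's
treatment of planar lattices \cite{Schmidt}. Orthogonal pairs span rational lines of $S$,
and they cause the slower rates in types II and III.

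\subsection*{Organisation of the paper}
After setting up the notation in Section \ref{sec:notation}, we attach a time interval to
each approximant and to each isotropic vector in Section \ref{sec:intervals}. Section
\ref{sec:volume} estimates the measure of the lattices with one or two short isotropic
vectors. The results stated above are proved in Section \ref{sec:proofs}.

\section{Notation}\label{sec:notation}

The letters $c$ and $C$ denote small and large positive constants which depend only on $Q$
and the norm and may change from line to line. In all four types,
\begin{equation}\label{eq:sizes}
\tau^d\ll\Phi(\tau)\qand\Phi(\tau)\log(1/\tau)\ll\eps(\tau)\qquad\text{for }0<\tau\le1/2 .
\end{equation}

We write $\Lambda_\bZ$ for the lattice of integral vectors. After multiplying $Q$ by a
real number, we choose orthonormal coordinates $z=(x,y,x')\in\bR\times\bR^d\times\bR$ with
\[
Q(z)=2xx'-Q_0(y),\qquad Q_0(y)=\sum\pm y_i^2 .
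\]
The bilinear forms of $Q$ and $Q_0$ are denoted by $\langle\cdot,\cdot\rangle$ and
$\langle\cdot,\cdot\rangle_0$. Orthogonality of isotropic vectors always refers to
$\langle\cdot,\cdot\rangle$.

Let $G=\SO(Q)^\circ$, and let $K$ be the subgroup preserving the norm, with Haar
probability measure $\mu_K$. The group $K$ is connected and acts transitively on $S$. With
$e_0:=(1,0,0)$, the map $k\mapsto k^{-1}[e_0]$ sends $\mu_K$ to $\mu_S$. We put
\[
a_t(x,y,x'):=(e^{-t}x,y,e^tx'),\qquad
u_b(x,y,x'):=\big(x+\langle b,y\rangle_0+\tfrac12Q_0(b)x',\;y+x'b,\;x'\big),
\]
$U:=\{u_b:b\in\bR^d\}$ and $M:=\SO(Q_0)^\circ$. The stabiliser of $e_0$ is $MU$. Let
$P:=M\{a_t\}U$, and let $\bar U$ and $\bar P$ be the transposes of $U$ and $P$.

We denote by $W_\eta$ the open ball of radius $\eta$ about the identity for a
right-invariant Riemannian metric on $G$, where $\eta$ is always assumed to be smaller
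than a suitable constant. Since $a_tu_ba_{-t}=u_{e^{-t}b}$,
\begin{equation}\label{eq:contract}
a_t(P\cap W_\eta)a_{-t}\subset W_{C\eta}\qand
a_{-t}(\bar P\cap W_\eta)a_t\subset W_{C\eta}\qquad\text{for }t\geq0 .
\end{equation}
Norms $\|\cdot\|_{C^l}$ are defined by means of right-invariant vector fields. We fix
smooth probability densities $\beta_\eta$ on $G$, supported in $W_\eta$, whose
$C^l$-norms are bounded by powers of $1/\eta$.

Let $\cV$ be the set of nonzero isotropic vectors \emph{up to sign}. Unless stated
otherwise, we choose the sign so that $x\geq0$. Put $\cB(R):=\{z\in\cV:\|z\|\leq R\}$. A
subset of $\cV$ is \emph{star-shaped} if it is stable under multiplication by scalars in
$(0,1]$. The $G$-invariant measure $\vol$ on $\cV$ is given by $x^{-1}dx\,dy$, or equally
by $|x'|^{-1}dx'\,dy$. In polar coordinates $z=\rho ke_0$ it is proportional to
$\rho^{d-1}d\rho\,d\mu_K(k)$.

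The coordinates of $ke_0=(x,y,x')$ are nonzero real-analytic functions of $k$, and hence
\begin{equation}\label{eq:sublevel}
\mu_K\big(\min(|x|,\|y\|,|x'|)<\eta\big)\ll\eta^c .
\end{equation}
Since $a_t$ preserves $\vol$, we have $\int_K\|a_tke_0\|^{-d}d\mu_K=1$. By
\eqref{eq:sublevel}, $\|a_tke_0\|\geq e^{t/2}$ outside a set of measure $O(e^{-ct})$.
H\"older's inequality on this set gives, for $d\geq2$,
\begin{equation}\label{eq:spherical}
\int_K\|a_tke_0\|^{1-d}\,d\mu_K(k)\ll e^{-ct},\qquad t\geq0 .
\end{equation}

Finally, the stabiliser $\Gamma$ of $\Lambda_\bZ$ is a lattice in $G$. We identify
$\cX:=G/\Gamma$ with the orbit $G\Lambda_\bZ$ and write $\mu$ for its invariant
probability measure. For $\Lambda\in\cX$, let $\Lambda^*\subset\cV$ be the set of its
primitive isotropic vectors, so that $\Lambda_\bZ^*$ is in bijection with $S(\bQ)$.

\section{Rational approximants and their time intervals}\label{sec:intervals}

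In this section $0<\tau\leq\tau_*$, where $\tau_*$ is a sufficiently small constant. For
$\alpha\in S$, $r\in S(\bQ)$ and $z=(x,y,x')\in\cV$ we define the open intervals, possibly
empty or unbounded,
\begin{align*}
I_r(\alpha)&:=\{t\in\bR:\;H(r)<e^t,\ \ e^tH(r)\dist(\alpha,r)^2<\tau^2\},\\
I(z)&:=\{t\in\bR:\;x<e^t,\ \ 2e^t\|y\|^2<\tau^2x\}.
\end{align*}
Thus $\{t:k_t(\alpha)<\tau\}=\bigcup_rI_r(\alpha)$. For $x>0$ the endpoints of $I(z)$ are
\begin{equation}\label{eq:ends}
s=\log x\qand s'=\log\frac{\tau^2x}{2\|y\|^2}.
\end{equation}
In particular $I(a_tz)=I(z)-t$, and replacing $z$ by $e^{-\eta}z$ moves both endpoints
outwards by $\eta$. For $j\in\bZ$ we put
\[
g_j:=a_{j+\log(1/\tau)}.
\]

\begin{lem}\label{lem:compare}
\begin{enumerate}
\item[(i)] Let $k\in K$, $\alpha=k^{-1}[e_0]$, $v\in\Lambda_\bZ^*$, $r=[v]$ and $z=kv$. If
$I_r(\alpha)\cup I(z)$ contains some $t\geq0$, then
\[
I(e^\eta z)\subset I_r(\alpha)\subset I(e^{-\eta}z)\qquad\text{for all }\eta\geq e^{-t}.
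\]
\item[(ii)] If $z\in\cV$ and $I(z)$ meets $[j,j+1)$, then $\|g_jz\|\leq3\tau$. In the
notation of \textup{(i)}, if $j\geq0$ and $I_r(\alpha)$ meets $[j,j+1)$, then
$\|g_jz\|\leq9\tau$.
\item[(iii)] The map $z\mapsto I(z)$ sends the restriction of $\vol$ to
$\{I(z)\neq\emptyset\}$ to $C_d\tau^d\nu$, where $C_d>0$ depends only on $d$. Moreover,
$\nu(\{I:I\cap\bT\neq\emptyset\})=N(\bT)$ for every nonempty compact $\bT$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x>0$, then $|x'|\leq\|y\|^2/(2x)$, and therefore
\begin{equation}\label{eq:norm}
\frac{x}{\|z\|}\cdot\frac{\|y\|^2}{2x}\leq\|z\|-x\leq\frac{\|y\|^2}{2x}.
\end{equation}
In (i) we have $H(r)=\|z\|\gg1$ and $H(r)\dist(\alpha,r)^2=4(\|z\|-x)$. Whichever of the
two intervals contains $t$, we get $4(\|z\|-x)<\tau^2e^{-t}$, so that
$e^{-\eta}\leq x/\|z\|\leq1$ if $\tau_*$ is small. By \eqref{eq:norm}, the endpoints of
$I_r(\alpha)$ differ from \eqref{eq:ends} by at most $\eta$. This proves (i).

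If $I(z)$ meets $[j,j+1)$, then the coordinates of $g_jz$ satisfy $0<x<e\tau$ and
$\|y\|^2/(2x)<\tau/4$. Hence $\|g_jz\|\leq3\tau$ by \eqref{eq:norm}. The second claim of
(ii) follows from (i) with $\eta=1$.

We have $d\vol=ds\,dy$, and for fixed $s$ the condition $s'>t$ defines a ball in $y$ whose
volume is proportional to $\tau^de^{-d(t-s)/2}$. This gives the first claim of (iii). For
the second, let $t(s):=\inf\{t\in\bT:t>s\}$. The measure in question equals
$\frac d2\int_{-\infty}^{\max\bT}e^{-d(t(s)-s)/2}\,ds$. The half-line $s<\min\bT$, the set
$\bT$ and the gaps contribute the three terms of \eqref{eq:cap}.
\end{proof}

An \emph{increasing family at time $j$} is a Borel family $\cI$ of open intervals, all of
which meet $[j,j+1)$, such that every open interval containing a member of $\cI$ belongs
to $\cI$. The set
\[
E(\cI):=g_j\{z\in\cV:\;I(z)\in\cI\}
\]
is star-shaped and contained in $\cB(3\tau)$. For $E\subset\cV$ we put
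$\partial_\eta E:=W_\eta E\cap W_\eta(\cV\setminus E)$, so that
$W_\eta\,\partial_{\eta'}E\subset\partial_{\eta+\eta'}E$. The uniformity of the next
estimate is what allows us to treat arbitrary sets $\bT$.

\begin{lem}\label{lem:boundary}
Uniformly in $\tau$, $j$ and $\cI$, we have $\partial_\eta E(\cI)\subset\cB(1)$ and
$\vol(\partial_\eta E(\cI))\ll\eta^c$.
\end{lem}

\begin{proof}
The inclusion is clear. Write $E=E(\cI)$. By \eqref{eq:sublevel}, it suffices to consider
those $z\in\partial_\eta E$ with $\min(x,\|y\|)\geq\eta^{1/2}\|z\|$. An element of $W_\eta$
changes $x$ and $\|y\|$ by factors $1+O(\eta^{1/2})$, and so moves the endpoints
\eqref{eq:ends} by at most $\zeta:=C\eta^{1/2}$. As $\cI$ is increasing, it follows that
$e^{-\zeta}z\in E$ and $e^\zeta z\notin E$. As $E$ is star-shaped,
$\vol(e^\zeta E\setminus e^{-\zeta}E)=(e^{d\zeta}-e^{-d\zeta})\vol(E)\ll\eta^{1/2}$.
\end{proof}

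\section{Volume estimates}\label{sec:volume}

For a Borel set $E\subset\cV$, $\tau>0$ and $t\geq0$ we consider the sets
\begin{align*}
\Omega(E)&:=\{\Lambda\in\cX:\;\Lambda^*\cap E\neq\emptyset\},\\
\Pi_t(\tau)&:=\{\Lambda\in\cX:\;\|v\|\leq\tau\text{ and }\|a_tv'\|\leq\tau
\text{ for some distinct }v,v'\in\Lambda^*\}.
\end{align*}
The main goal of this section is the following proposition.

\begin{prop}\label{prop:volume}
There exists $c_Q>0$ such that, for $0<\tau\leq1/2$ and $t\geq0$:
\begin{enumerate}
\item[(i)] $\mu(\Omega(E))=c_Q\tau^{-d}\Phi(\tau)\vol(E)+O\big(\Phi(\tau)\eps(\tau)\big)$
for all $E\subset\cB(\tau)$;
\item[(ii)] $\mu(\Pi_t(\tau))\ll\Phi(\tau)^2+e^{-ct}\Phi(\tau)\eps(\tau)$;
\item[(iii)] $\mu(\Omega(E))\ll\vol(E)^{1/2}$ for all $E\subset\cB(1)$.
\end{enumerate}
\end{prop}

\subsection{Non-orthogonal pairs}
Suppose that $Q$ is not of type IV. The group $\Gamma$ has finitely many orbits on
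$\Lambda_\bZ^*$ \cite[Proposition 15.6]{Borel}. Moving a representative of each orbit to
$e_0$, we obtain lattices $\Lambda_i\in\cX$ with $e_0\in\Lambda_i^*$. For a rational
isotropic vector $v$, the form induced on $v^\perp/v$ is not a rational hyperbolic plane,
so its special orthogonal group has no nontrivial rational characters. By the theorem of
Borel and Harish-Chandra \cite[Theorem 9.4]{BHC}, each orbit $MU\Lambda_i$ therefore
carries an invariant probability measure. This measure is an average of $M$-translates of
the invariant measure on the compact orbit $U\Lambda_i$. Unfolding gives a convex
combination $\sigma$ of these measures and a constant $c_0>0$ such that, for measurable
$F\geq0$,
\begin{multline}\label{eq:unfold}
\int_\cX\sum_{v\in\Lambda^*}F(v,\Lambda)\,d\mu(\Lambda)\\
=c_0\int_0^\infty\!\!\int_K\int F\big(\rho ke_0,\,ka_{-\log\rho}\Lambda\big)
\,d\sigma(\Lambda)\,d\mu_K(k)\,\rho^{d-1}d\rho .
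\end{multline}
In particular, we have Siegel's formula, which defines $c_Q$ in types I--III:
\begin{equation}\label{eq:siegel}
\int_\cX|\Lambda^*\cap E|\,d\mu(\Lambda)=c_Q\vol(E).
\end{equation}

\begin{lem}\label{lem:nonorth}
In types \textup{I--III}, for Borel sets $E,E'\subset\cV$ with $E'$ star-shaped,
\[
\int_\cX\#\big\{(v,v')\in(\Lambda^*\cap E)\times(\Lambda^*\cap E'):\;
\langle v,v'\rangle\neq0\big\}\,d\mu(\Lambda)\ll\vol(E)\vol(E').
\]
\end{lem}

\begin{proof}
Translates of $E'$ under $G$ are star-shaped and have the same volume, and
$\langle e_0,z\rangle=x'$. By \eqref{eq:unfold}, it is therefore enough to show that the
mean over $\Lambda\in U\Lambda_i$ of the number of $v'\in\Lambda^*\cap E'$ with $x'\neq0$
is $O(\vol(E'))$.

Every element of $\cV$ with $x'\neq0$ is uniquely of the form $u_b(0,0,s)$ with
$b\in\bR^d$ and $s>0$. Put
\[
\psi(s):=\Leb\big(\{b\in\bR^d:\;u_b(0,0,s)\in E'\}\big).
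\]
This function is non-increasing, and $\vol(E')=\int_0^\infty\psi(s)s^{d-1}ds$. Let $U_i$
be the stabiliser of $\Lambda_i$ in $U$. After unfolding, the mean in question is a
constant multiple of $\sum\psi(s)$, the sum being taken over the $U_i$-orbits of vectors
$u_b(0,0,s)\in\Lambda_i^*$.

Each orbit has a representative with $b=O(1)$, and hence of norm $O(s)$. Moreover
$|\Lambda_i^*\cap\cB(R)|\ll R^d$ for all $R>0$, as we see by restricting the integral in
\eqref{eq:siegel}, with $E=\cB(2R)$, to a neighbourhood of $\Lambda_i$. Thus there are
$O(R^d)$ orbits with $s\leq R$. Since $\psi$ is non-increasing, partial summation gives
$\sum\psi(s)\ll\int_0^\infty\psi(s)s^{d-1}ds$.
\end{proof}

\subsection{The split surface}
Suppose that $Q$ is of type IV. We identify $\bR^4$ with $\bR^2\otimes\bR^2$ over $\bQ$ in
such a way that $Q$ is proportional to the determinant. Then $G$ is the image of
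$\SL_2(\bR)^2$. Up to scaling, the adapted norms form a single $G$-orbit, so our norm is
the tensor product of two Euclidean norms. In suitable orthonormal bases,
$a_t=b_t\otimes b_t$ with $b_t=\operatorname{diag}(e^{-t/2},e^{t/2})$.

Let $\Gamma_0\ni-1$ be a congruence subgroup of $\SL_2(\bZ)$ such that $\Gamma_0^2$
preserves $\Lambda_\bZ$. A $\mu$-random lattice is $\Lambda=(h_1,h_2)\Lambda_\bZ$ with
$h_1,h_2$ independent and uniform in $\SL_2(\bR)/\Gamma_0$. The elements of $\Lambda^*$ are
\[
\kappa\,z_1\otimes z_2,\qquad z_1=h_1v_1,\quad z_2=h_2v_2,
\]
where $v_1,v_2$ run over the primitive vectors of $\bZ^2$ up to sign. The factor $\kappa>0$
depends only on the $\Gamma_0$-orbits of $v_1$ and $v_2$, and so takes finitely many values.

We use two facts about each factor. First, by Siegel's formula, the mean number of vectors
$h_1v_1$ in a Borel set, with $v_1$ in a given $\Gamma_0$-orbit, is proportional to the
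area of the set. Second, the mean number of linearly independent pairs $(z_1,z_1')$ in a
product of two centred ellipses is at most a constant times the product of their areas.
This is Lemma \ref{lem:nonorth} for the determinant on symmetric $2\times2$ matrices,
transported by $z\mapsto z\otimes z$.

Call an element of $\Lambda^*$ \emph{$\theta$-balanced} if $\|z_1\|,\|z_2\|\geq\theta$.
With probability $1-O(\theta^2)$, all elements are $\theta$-balanced. For
$\rho=\kappa\rho_1\rho_2$ we have
$\rho_1\rho_2\,d\rho_1d\rho_2=\kappa^{-2}\rho\,d\rho\,d\rho_1/\rho_1$. Hence the mean
number of $\theta$-balanced elements in $E\subset\cV$ is a finite sum
\begin{equation}\label{eq:balanced}
\sum_\kappa c_\kappa\int_E\log^+\frac{\|z\|}{\kappa\theta^2}\,d\vol(z),\qquad c_\kappa>0 .
\end{equation}
We put $c_Q:=\sum c_\kappa$. We also note that each $h_i\bZ^2$ has a primitive vector of
length $O(1)$, so that
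\begin{equation}\label{eq:mink}
\Lambda^*\cap\cB(\theta)=\emptyset\quad\Longrightarrow\quad
\text{all elements of $\Lambda^*$ are $c\theta$-balanced.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:volume} in type IV]
For $E\subset\cB(1)$ and $0<\theta\leq1/2$, formula \eqref{eq:balanced} gives
$\mu(\Omega(E))\ll\theta^2+\log(1/\theta)\vol(E)$. Optimising in $\theta$ proves (iii).

For (ii), consider distinct elements $v=\kappa z_1\otimes z_2$ and
$v'=\kappa'z_1'\otimes z_2'$ with $\|v\|,\|a_tv'\|\leq\tau$.

Suppose first that $z_1\neq\pm z_1'$ and $z_2\neq\pm z_2'$. Outside an event of
probability $O(\tau^4)$, the norms of $z_1,z_2,b_tz_1',b_tz_2'$ are all at least $\tau^2$,
and hence at most $C/\tau$. There are then $O(\log^2(1/\tau))$ dyadic ranges
$\|z_1\|\asymp R$, $\|b_tz_1'\|\asymp R'$. In each of them the mean number of pairs is
$\ll(RR')^2(\tau/R)^2(\tau/R')^2=\tau^4$. The total is $O(\Phi(\tau)^2)$.

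Suppose next that $z_1'=\pm z_1$; the case $z_2'=\pm z_2$ is symmetric. Given $h_1$ and
$z_1$, the mean number of admissible pairs $(z_2,z_2')$ is $O(\phi_t(z_1))$, where
$\phi_t(z):=\tau^4\|z\|^{-2}\|b_tz\|^{-2}$. The probability of this case is thus
\[
\ll\int_{\bR^2}\min(1,\phi_t(z))\,dz=\tau^2\int_{S^1}\frac{d\vartheta}{\|b_t\vartheta\|}
\ll(1+t)e^{-t/2}\tau^2 .
\]
Since $\Phi(\tau)\eps(\tau)=\tau^2$, this proves (ii).

For (i), let $Z$ be the number of $\tau$-balanced elements in $E$. By \eqref{eq:balanced},
the mean of $Z$ is $c_Q\log(1/\tau)\vol(E)+O(\tau^2)$. The two cases above, with $t=0$,
bound the mean of $Z(Z-1)$ by a constant times
$\Phi(\tau)^2+\int_{\|z\|\geq\tau}\phi_0(z)\,dz\ll\tau^2$. Finally, the event
$\{Z\geq1\}$ differs from $\Omega(E)$ by an event of probability $O(\tau^2)$.
\end{proof}

\subsection{Orthogonal pairs}
In type I, distinct elements of $\Lambda^*$ are never orthogonal. Suppose now that $Q$ is
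of type II or III. For $\Lambda\in MU\Lambda_i$, let
\[
\bar\Lambda:=\{y\in\bR^d:\;(x,y,0)\in\Lambda\text{ for some }x\}.
\]
This is a lattice in $\bR^d$. With respect to it, $Q_0$ is a multiple of a rational form
of Witt index $w-1$, and so defines a quadric of dimension $d-2\geq1$. This quadric is of
type IV exactly when $Q$ is of type III. Consequently, \emph{the function $\Phi$ of $Q_0$
is the function $\eps$ of $Q$}. Under $\sigma$, the law of $\bar\Lambda$ is a finite convex
combination of measures of the same kind as $\mu$, with $Q_0$ in place of $Q$.

For $y\in\bar\Lambda\setminus\{0\}$, the set $\{x:(x,y,0)\in\Lambda\}$ is a coset of $\bZ$.
The element $u_b$ fixes $\bar\Lambda$ and translates this coset by $\langle b,y\rangle_0$.
Since $\sigma$ is $U$-invariant, the coset is uniformly distributed in $\bR/\bZ$
conditionally on $\bar\Lambda$.

\begin{lem}\label{lem:orth}
In types \textup{II} and \textup{III}, for $0<\tau\leq1/2$ and $t\geq0$, the mean number of
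$v\in\Lambda^*\cap\cB(\tau)$ which are orthogonal to some $v'\in\Lambda^*\setminus\{v\}$
with $\|a_tv'\|\leq\tau$ is $O(e^{-ct}\tau^d\eps(\tau))$.
\end{lem}

\begin{proof}
Fix $\rho\leq\tau$. By \eqref{eq:unfold}, it suffices to bound by
$O(e^{-ct}\eps(\tau)\tau/\rho)$ the $\sigma\times\mu_K$-probability that there exists
$(x,y,0)\in\Lambda$ with
\begin{equation}\label{eq:orth}
y\neq0,\qquad Q_0(y)=0,\qquad\|a_tk(\rho x,y,0)\|\leq\tau .
\end{equation}
Let $n(R)$ be the number of nonzero isotropic vectors of $\bar\Lambda$ of norm at most $R$.
Put $\theta:=e^{-t}\tau$ and $\cG:=\{n(\theta)=0\}$. Applying to $Q_0$ either
\eqref{eq:siegel} or Proposition \ref{prop:volume}(i) in type IV, we see that the
complement of $\cG$ has probability $\ll\eps(\theta)\ll e^{-t}\eps(\tau)$.

Let $R\leq e^t\tau$. By \eqref{eq:siegel}, or by \eqref{eq:balanced} and \eqref{eq:mink},
the integral over $\cG$ of the number of \emph{primitive} isotropic vectors of
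$\bar\Lambda$ of norm at most $R$ is $\ll(1+t)\eps(\tau)(R/\tau)^{d-2}$. On $\cG$, every
vector counted by $n(R)$ is $l$ times a primitive one with $1\leq l\leq e^{2t}$. Since
$\sum_{l\leq e^{2t}}l^{2-d}\ll1+t$, we get
\[
\int_\cG n(R)\,d\sigma\ll(1+t)^2\,\eps(\tau)\,(R/\tau)^{d-2}.
\]

Put $R_k:=\tau/\|a_tke_0\|\leq e^t\tau$. As $K$ is transitive on $S$, we have
$\mu_K(\|a_tkz\|\leq\tau)=\mu_K(\|z\|\leq R_k)$ for every $z\in\cV$. By the uniform
distribution of the cosets, the integral over $\cG\times K$ of the number of solutions of
\eqref{eq:orth} is therefore
\begin{align*}
\frac1\rho\int_K\int_\cG\sum_y\Leb\big(\{x:\|(x,y,0)\|\leq R_k\}\big)\,d\sigma\,d\mu_K
&\leq\frac2\rho\int_KR_k\int_\cG n(R_k)\,d\sigma\,d\mu_K\\
&\ll\frac\tau\rho(1+t)^2\eps(\tau)\int_K\|a_tke_0\|^{1-d}d\mu_K .
\end{align*}
It remains to apply \eqref{eq:spherical}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:volume} in types I--III]
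Part (iii) follows from \eqref{eq:siegel}. Part (ii) follows from Lemma \ref{lem:orth} and
from Lemma \ref{lem:nonorth} with $E=\cB(\tau)$ and $E'=a_{-t}\cB(\tau)$. For (i), put
$Z:=|\Lambda^*\cap E|$. By \eqref{eq:siegel},
\begin{equation}\label{eq:deficit}
\frac12\int_{\{Z\geq2\}}Z\,d\mu\leq c_Q\vol(E)-\mu(\Omega(E))\leq\int_{\{Z\geq2\}}Z\,d\mu,
\end{equation}
and the same two lemmas, with $t=0$, bound the last integral by
$O(\tau^{2d}+\tau^d\eps(\tau))$.
\end{proof}

The error term caused by orthogonal pairs cannot be improved.

\begin{lem}\label{lem:lower}
Let $Q$ be of type \textup{II} or \textup{III}, and let
$E_1:=\{z\in\cV:\;2\|y\|^2<x<1\}$. For all sufficiently small $\tau$,
\[
c_Q\vol(\tau E_1)-\mu(\Omega(\tau E_1))\gg\tau^d\eps(\tau).
\]
\end{lem}

\begin{proof}
The set $E_1$ is open and contained in $\cB(2)$. Choose a compact set $E_2\subset E_1$ of
positive volume and $\delta\in(0,1/2)$ such that every isotropic vector within $3\delta$ of
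$E_2$ lies in $E_1$. By Proposition \ref{prop:volume}(i) for $Q_0$, the lattice
$\bar\Lambda$ has a primitive isotropic vector $y$ with $\|y\|\leq\delta\tau$ with
$\sigma$-probability $\gg\eps(\tau)$. Conditionally on $\bar\Lambda$, such a vector has a
lift $(x,y,0)\in\Lambda$ with $|x-1|\leq\delta$ with probability $2\delta$. This lift is
primitive and isotropic. If $\rho ke_0\in\tau E_2$, then $k(\rho x,y,0)$ is within
$3\delta\tau$ of $\rho ke_0$, and so is a second element of $(ka_{-\log\rho}\Lambda)^*$ in
$\tau E_1$. The claim now follows from \eqref{eq:unfold} and \eqref{eq:deficit}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We set $m:=c_QC_d$, with $C_d$ as in Lemma \ref{lem:compare}. We assume that
$\tau\leq\tau_*$ and abbreviate $\Phi=\Phi(\tau)$ and $\eps=\eps(\tau)$.

\subsection{Quantitative decorrelation}
The only dynamical input is exponential mixing.

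\begin{thm}[\cite{KM99}]\label{thm:mixing}
There exists $l\geq1$ such that for all smooth functions $F_1,F_2$ on $\cX$ with bounded
derivatives and all $t\geq0$,
\[
\Big|\int_\cX F_1\cdot F_2\circ a_t\,d\mu-\int_\cX F_1\,d\mu\int_\cX F_2\,d\mu\Big|
\ll e^{-ct}\|F_1\|_{C^l}\|F_2\|_{C^l}.
\]
\end{thm}

In types I--III the lattice $\Gamma$ is irreducible and non-uniform, and this follows from
\cite[Theorem 1.12 and Corollary 3.5]{KM99}. In type IV one lifts the functions to
$(\SL_2(\bR)/\Gamma_0)^2$ and applies the same result in each variable in turn.

We need a version in which each function is regular only in certain directions.

\begin{lem}\label{lem:mixing}
Let $F_1,F_2:\cX\to[0,1]$ be measurable. Suppose that
$\|F_1\circ\bar p-F_1\|_{L^1}\leq\zeta$ for all $\bar p\in\bar P\cap W_\eta$ and that
$\|F_2\circ p-F_2\|_{L^1}\leq\zeta$ for all $p\in P\cap W_\eta$. Then, for $t\geq0$,
\[
\Big|\int_\cX F_1\cdot F_2\circ a_t\,d\mu-\int_\cX F_1\,d\mu\int_\cX F_2\,d\mu\Big|
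\ll\zeta+\eta^{-C}e^{-ct}.
\]
\end{lem}

\begin{proof}
Put $\Theta(g):=\int F_1\cdot F_2\circ g\,d\mu$. Then
$|\Theta(pg\bar p)-\Theta(g)|\leq2\zeta$ for $p,\bar p$ as in the statement. Let
$h,h'\in W_{c\eta}$. Using the local decompositions $P\bar U$ and $U\bar P$, we write
\[
h=p_1\bar u_1,\qquad h'=u\bar p_1,\qquad\bar u_1(a_tua_{-t})=p_2\bar u_2 .
\]
Then $ha_th'=p_1p_2\cdot a_t\cdot(a_{-t}\bar u_2a_t)\bar p_1$. By \eqref{eq:contract}, this
element lies in $(P\cap W_\eta)a_t(\bar P\cap W_\eta)$ if $c$ is small. Hence $\Theta(a_t)$
is within $2\zeta$ of $\iint\Theta(ha_th')\beta_{c\eta}(h)\beta_{c\eta}(h')\,dh\,dh'$. This
is the correlation at time $t$ of two smooth functions which have the same integrals as
$F_1$ and $F_2$ and whose $C^l$-norms are $O(\eta^{-C})$. Theorem \ref{thm:mixing} applies.
\end{proof}

A \emph{test at time $j$} is a pair $(\cI,\cI')$ of increasing families at time $j$. A
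lattice $\Lambda$ \emph{passes} the test if $I(v)\in\cI\setminus\cI'$ for some
$v\in\Lambda^*$. A point $\alpha\in S$ passes it if $I_r(\alpha)\in\cI\setminus\cI'$ for
some $r\in S(\bQ)$. A condition on the outcomes of finitely many tests thus defines both a
set $A\subset\cX$ and a set $\widetilde A\subset S$. We denote by $D_i$, respectively
$D_i'$, the set of $\alpha$ such that $I_r(\alpha)$ meets $[i,i+1)$ for at least one,
respectively at least two, points $r$.

\begin{prop}\label{prop:tests}
Let $i\geq0$ and $L,n\geq1$ be integers. Let $A$ be defined by at most $n$ tests at times
$\leq i$, and $A'$ by at most $n$ tests at times $\geq i+L$. Then:
\begin{enumerate}
\item[(a)] $\mu(A\cap A')=\mu(A)\mu(A')+O(ne^{-cL})$;
\item[(b)] $\mu_S(\widetilde{A'})=\mu(A')+O(ne^{-cL})$;
\item[(c)] $\mu_S(D_i\cap\widetilde{A'})\ll\Phi\,\mu(A')+ne^{-cL}$;
\item[(d)] $\mu_S(D_i)\ll\Phi$ and $\mu_S(D_i')\ll\Phi\eps$.
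\end{enumerate}
\end{prop}

\begin{proof}
In (a)--(c) we may assume that $L$ is large. A lattice $\Lambda$ passes a test at time $j$
if and only if $g_j\Lambda\in\Omega(E)$, where $E=E(\cI)\setminus E(\cI')$. Put
\[
\Omega_\eta:=\Omega\big(\partial_\eta E(\cI)\cup\partial_\eta E(\cI')\big).
\]
If $h\in W_\eta$ and exactly one of $\Lambda$ and $h\Lambda$ lies in $\Omega(E)$, then
$\Lambda\in\Omega_\eta$. By Lemma \ref{lem:boundary} and Proposition
\ref{prop:volume}(iii), $\mu(\Omega_\eta)\ll\eta^c$. In view of \eqref{eq:contract}, the
functions $F_1=\chi_A\circ g_i^{-1}$ and $F_2=\chi_{A'}\circ g_{i+L}^{-1}$ satisfy the
hypotheses of Lemma \ref{lem:mixing} with $\zeta\ll n\eta^c$. Taking $t=L$, and for $\eta$
a small power of $e^{-L}$, we obtain (a).

For the other parts we couple a random point with a random lattice. Let $h\in G$ have
density $\beta_\eta$, and let $k_0\in K$ be uniform and independent of $h$. Since the
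product map $P\times K\to G$ is a submersion at the identity, we can write $h=pk_1$, with
$p\in P\cap W_{C\eta}$ and $k_1\in K$ depending smoothly on $h$. Then $k:=k_1k_0$ is
uniform in $K$. We put
\[
\alpha:=k^{-1}[e_0]\qand\Lambda:=hk_0\Lambda_\bZ=pk\Lambda_\bZ .
\]
The law of $\alpha$ is $\mu_S$. The law of $\Lambda$ is $f_\eta\,d\mu$, where
$f_\eta(g\Gamma)=\sum_{\gamma\in\Gamma}\int_K\beta_\eta(g\gamma k_0^{-1})\,d\mu_K(k_0)$,
so that $\|f_\eta\|_{C^l}\ll\eta^{-C}$. By \eqref{eq:contract},
$g_jpg_j^{-1}\in W_{C\eta}$ for $j\geq0$. In particular, the norms of corresponding
vectors of $g_j\Lambda$ and $g_jk\Lambda_\bZ$ differ by a factor of at most $2$. Taking for
$\eta$ a fixed constant, we deduce that, for $j\ge0$ and $R>0$,
\begin{equation}\label{eq:dominate}
\begin{aligned}
\mu_K\big(g_jk\Lambda_\bZ\in\Omega(\cB(R))\big)&\ll\mu\big(\Omega(\cB(2R))\big),\\
\mu_K\big(g_jk\Lambda_\bZ\in\Pi_0(R)\big)&\ll\mu\big(\Pi_0(2R)\big).
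\end{aligned}
\end{equation}
Together with Lemma \ref{lem:compare}(ii) and Proposition \ref{prop:volume}, this gives (d).

Now let $\eta=e^{-c_1L}$, where $c_1\in(0,1)$ is a small constant. Suppose that a test at
time $j\geq L$ has different outcomes for $\alpha$ and $\Lambda$. Then for some $r=[v]$ and
$z=kv$, one of its two families, say $\cI$, contains exactly one of $I_r(\alpha)$ and
$I(pz)$. We claim that $g_jpz\in\partial_{C\eta}E(\cI)$. This is clear if $\cI$ contains
exactly one of $I(z)$ and $I(pz)$. Otherwise it contains exactly one of $I(z)$ and
$I_r(\alpha)$. Then Lemma \ref{lem:compare}(i) applies with some $t\geq L$, and shows that
$e^{-\eta}g_jz\in E(\cI)$ and $e^\eta g_jz\notin E(\cI)$. These two vectors are images of
$g_jz$ under $K$-conjugates of $a_{\pm\eta}$, and the claim follows.

Thus $g_j\Lambda\in\Omega_{C\eta}$. We majorise the indicator function of this set by
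$\beta_\eta*\chi_{\Omega_{(C+1)\eta}}$ and apply Theorem \ref{thm:mixing}. This shows that
the outcomes differ with probability $\ll\eta^c+\eta^{-C}e^{-cL}$. Hence, if $c_1$ is
small, the events $\{\alpha\in\widetilde{A'}\}$ and $\{\Lambda\in A'\}$ coincide up to
probability $O(ne^{-cL})$.

Let $A_0$ be either $\cX$ or $g_i^{-1}\Omega(\cB(18\tau))$. Balls also satisfy the
conclusion of Lemma \ref{lem:boundary}. Therefore the proof of (a) applies to
$F_1=\|f_\eta\|_{C^1}^{-1}(f_\eta\chi_{A_0})\circ g_i^{-1}$ and gives
\[
\bP(\Lambda\in A_0\cap A')=\bP(\Lambda\in A_0)\,\mu(A')+O\big(\eta^{-C}ne^{-cL}\big),
\]
with $c$ and $C$ independent of $c_1$. For small $c_1$, the first choice of $A_0$ yields
(b). For the second choice,
\[
\alpha\in D_i\quad\Longrightarrow\quad\Lambda\in A_0\quad\Longrightarrow\quad
g_ik\Lambda_\bZ\in\Omega(\cB(36\tau)).
\]
The last event has probability $O(\Phi)$ by \eqref{eq:dominate}, and (c) follows.
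\end{proof}

\subsection{Compound Poisson approximation}
Let $\omega$, $\bT$ and $\lambda$ be as in Theorem \ref{th:poisson}, and let $N=N(\bT)$.
That theorem is trivial unless
\begin{equation}\label{eq:range}
\tau\leq\tau_*\qand\lambda\eps\leq1,
\end{equation}
which we assume in this subsection. By \eqref{eq:sizes}, we then have $N\ll\tau^{-2d}$.

Let $J$ be the set of integers $j$ such that $\bT$ meets $[j,j+1)$. The set $\bT$ has a
$1$-separated subset with at least $|J|/2$ elements, and the capacity is monotone by Lemma
\ref{lem:compare}(iii). Hence $|J|\ll N$. For an open interval $I$ meeting $\bT$, let
$j(I)$ be the least $j$ such that $I$ meets $\bT\cap[j,j+1)$; note that $\omega(I)>0$. For
$j\in J$ we define
\begin{align*}
\widetilde Y_j(\alpha)&:=\max\{\omega(I_r(\alpha)):\;r\in S(\bQ),\ j(I_r(\alpha))=j\},\\
Y_j(\Lambda)&:=\max\{\omega(I(v)):\;v\in\Lambda^*,\ j(I(v))=j\},
\end{align*}
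with $\max\emptyset=0$. These sets are finite by Lemma \ref{lem:compare}(ii). We also let
$Y_j^*$ be the sum of $\omega(I)$ over the intervals of the Poisson process with $j(I)=j$.
The $Y_j^*$ are independent, and their sum is $\cK_\omega^*(\tau)$.

For $\xi\geq0$, the conditions $Y_j>\xi$ and $\widetilde Y_j>\xi$ express that one and the
same test at time $j$ is passed. Indeed, we take for $\cI$ the intervals which meet
$\bT\cap[j,j+1)$ and satisfy $\omega(I)>\xi$, and for $\cI'$ the members of $\cI$ which
meet $\bT\cap(-\infty,j)$. The same holds with $\geq\xi$ in place of $>\xi$ when $\xi>0$.

Put $\lambda_j(\xi):=m\Phi\,\nu(\{I:j(I)=j,\ \omega(I)>\xi\})$ and
$\lambda_j:=\lambda_j(0)$. Then $\lambda_j\ll\Phi$ and $\sum_{j\in J}\lambda_j=\lambda$.
Lemma \ref{lem:compare} and Proposition \ref{prop:volume}(i), applied with $3\tau$, give
the first of the estimates
\begin{equation}\label{eq:marginal}
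\mu(Y_j>\xi)=\lambda_j(\xi)+O(\Phi\eps),\qquad\bP(Y_j^*>\xi)=\lambda_j(\xi)+O(\Phi^2),
\end{equation}
and the second is elementary.

We shall use only $O(\tau^{-4d})$ tests at once. We fix $L=\lceil C\log(1/\tau)\rceil$,
with $C$ so large that the error terms $O(ne^{-cL})$ in Proposition \ref{prop:tests} are at
most
\[
\zeta:=\tau^{4d}.
\]
By \eqref{eq:sizes}, $L\Phi\ll\eps$. If $i<j$ and $Y_i(\Lambda),Y_j(\Lambda)>0$, then the
vectors responsible for these two inequalities are distinct, so that
$g_i\Lambda\in\Pi_{j-i}(3\tau)$. Proposition \ref{prop:volume}(ii) therefore gives
\begin{equation}\label{eq:pairs}
\sum_{i\in J,\ j-L\leq i<j}\mu(Y_i>0,\ Y_j>0)\ll L\Phi^2+\Phi\eps\ll\Phi\eps .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:poisson}]
We write $\Delta(\cdot,\cdot)$ for the uniform distance between the distribution functions
of two random variables. In this proof all indices lie in $J_1:=J\cap[L,\infty)$, unless
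another range is stated.

If $\alpha$ belongs to no $D_i$ with $0\leq i<L$ and to no $D_j'$ with $j\in J$, then
$\cK_\omega(\alpha,\tau)=\sum_j\widetilde Y_j(\alpha)$. By Proposition \ref{prop:tests}(d),
the exceptional set has measure $\ll L\Phi+N\Phi\eps\ll(1+\lambda)\eps$. Likewise,
$\cK_\omega^*(\tau)=\sum_jY_j^*$ with probability $1-O(L\Phi)$.

Next we discretise. Using the quantiles of $Y_j$, we choose a set of $O(\tau^{-2d})$ points
of $[0,\omega(\bT)]$, including both endpoints, such that $Y_j$ lies strictly between any
two given consecutive points with probability at most $\tau^{2d}$. Let $q_j^-$ and $q_j^+$
denote rounding down and up to this set. Then
\[
\sum_jq_j^-(\widetilde Y_j)\leq\sum_j\widetilde Y_j\leq\sum_jq_j^+(\widetilde Y_j),
\]
and the outer sums are determined by $O(\tau^{-4d})$ tests at times $\geq L$. Fix a sign
and put $Z_j:=q_j^\pm(Y_j)$. By Proposition \ref{prop:tests}(b), it suffices to prove that
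\begin{equation}\label{eq:goal}
\Delta\Big(\sum_jZ_j,\sum_jY_j^*\Big)\ll N\Phi\eps .
\end{equation}

By \eqref{eq:marginal} and \eqref{eq:sizes}, $\Delta(Z_j,Y_j^*)\ll\Phi\eps$. Also, $Z_j>0$
implies $Y_j>0$. Fix $j$, and put $\Sigma:=\sum_{i<j}Z_i$ and
$\Sigma':=\sum_{i\leq j-L}Z_i$. With $b$ running over the positive values of $Z_j$,
\begin{align*}
\mu(\Sigma+Z_j>\xi)-\mu(\Sigma>\xi)&=\sum_b\mu(Z_j=b,\ \xi-b<\Sigma\leq\xi)\\
&=\sum_b\mu(Z_j=b)\,\mu(\xi-b<\Sigma\leq\xi)+O(\Phi\eps).
\end{align*}
To justify the second equality, we first replace $\Sigma$ by $\Sigma'$, which costs
$O(\Phi\eps)$ by \eqref{eq:pairs}. We then factor each term by Proposition
\ref{prop:tests}(a), at a total cost of $O(\tau^{-2d}\zeta)$. Finally we replace $\Sigma'$
by $\Sigma$ again, which costs at most $\mu(Z_j>0)\mu(\Sigma\neq\Sigma')\ll L\Phi^2$.

The last sum is the one we would obtain if $Z_j$ were independent of $\Sigma$. Adding the
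same independent summand to two variables does not increase $\Delta$. Taking the $Y_i^*$
independent of $\Lambda$, we conclude that $\Delta(\Sigma+Z_j,\Sigma+Y_j^*)\ll\Phi\eps$,
and hence
\[
\Delta\Big(\sum_{i\leq j}Z_i,\sum_{i\leq j}Y_i^*\Big)\leq
\Delta\Big(\sum_{i<j}Z_i,\sum_{i<j}Y_i^*\Big)+O(\Phi\eps).
\]
Summing over $j\in J_1$ gives \eqref{eq:goal}.
\end{proof}

To obtain the optimal rate uniformly in $\xi$ in Theorem \ref{th:weibull}, we need a
relative error term for the probability that no small value occurs.

\begin{prop}\label{prop:void}
For every nonempty compact $\bT\subset[0,\infty)$ and every $\tau$ satisfying
\eqref{eq:range},
\[
\mu_S\big(\widetilde k_{\bT}\geq\tau\big)=e^{-\lambda}\big(1+O((1+\lambda)\eps)\big)+O(\tau^{2d}).
\]
\end{prop}

\begin{proof}
Choose any finite measure $\omega$ with support $\bT$. For $J'\subset J$ and $j\in\bZ$, put
\[
V_j:=\{Y_i=0\text{ for all }i\in J'\text{ with }i<j\}\qand\pi_j:=\mu(V_j).
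\]
On $V_{j-L}\setminus V_j$, the event $V_{j-2L}$ holds and $Y_i>0$ for some $i\in[j-L,j)$.
Since $L\Phi\ll\eps$, Proposition \ref{prop:tests}(a) gives
\begin{equation}\label{eq:slow}
0\leq\pi_{j-L}-\pi_j\leq C\eps\,\pi_{j-2L}+\zeta .
\end{equation}
Decreasing $\tau_*$, we may assume that $C\eps\leq1/4$. As $\pi_j=1$ for $j\leq0$, it
follows by induction that $\pi_{j-L}\leq2\pi_j+4\zeta$ for all $j$. In particular,
$\pi_{j-2L}\ll\pi_j+\zeta$.

For $j\in J'$ we have $\pi_j-\pi_{j+1}=\mu(V_j\cap\{Y_j>0\})$. By the same argument and
\eqref{eq:pairs}, replacing $V_j$ by $V_{j-L}$ here costs $O(\Phi\eps\,\pi_{j-2L}+\zeta)$.
Using Proposition \ref{prop:tests}(a), \eqref{eq:marginal} and \eqref{eq:slow}, we obtain
\[
\pi_j-\pi_{j+1}=\pi_{j-L}\,\mu(Y_j>0)+O(\Phi\eps\,\pi_{j-2L}+\zeta)
=\lambda_j\pi_j+O(\Phi\eps\,\pi_j+\zeta).
\]
Thus $\pi_{j+1}=\pi_j\exp(-\lambda_j+O(\Phi\eps))+O(\zeta)$ for $j\in J'$. Since
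$|J|\Phi\eps\ll\lambda\eps\leq1$ and $|J|\zeta\ll\tau^{2d}$, iteration yields
\[
\mu(Y_j=0\text{ for all }j\in J')=\exp\Big(-\sum_{j\in J'}\lambda_j+O(\lambda\eps)\Big)+O(\tau^{2d}).
\]

Let $A_1$ and $A_2$ be the events on the left for $J'=J\cap[L,\infty)$ and
$J'=J\cap[2L,\infty)$. In both cases $\sum_{j\in J'}\lambda_j=\lambda+O(\eps)$, so that
$\mu(A_1)$ and $\mu(A_2)$ satisfy the asserted estimate. By Proposition
\ref{prop:tests}(b), so does $\mu_S(\widetilde A_1)$. Finally,
\[
\widetilde A_1\setminus\bigcup_{0\leq i<L}(D_i\cap\widetilde A_2)
\subset\{\widetilde k_{\bT}\geq\tau\}\subset\widetilde A_1,
\]
and by Proposition \ref{prop:tests}(c) the union has measure
$\ll L\Phi\,\mu(A_2)+L\zeta\ll\eps e^{-\lambda}+\tau^{2d}$.
\end{proof}

\subsection{Completion of the proofs}
We write $\eps_N:=\eps(\tau_N)$.

\begin{proof}[Proof of the estimate \eqref{eq:weibull}]
We may assume that $N$ is large. Put $\lambda_0:=m\xi^d$ and $\tau:=\xi\tau_N$. By the
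monotonicity of distribution functions, it suffices to treat the range
$\eps_N\leq\lambda_0\leq\log(1/\eps_N)$. In this range $\tau\leq\tau_*$,
\[
\log(1/\tau)\asymp\log N,\qquad\eps(\tau)\ll(1+\lambda_0)\eps_N,\qquad\tau^{2d}\ll\eps_N .
\]
In types I--III we have $\lambda=\lambda_0$. In type IV we have
$\lambda=\lambda_0(1-\eps_N\log\xi)$, which lies in $[\lambda_0/2,2\lambda_0]$, so that
\[
|e^{-\lambda}-e^{-\lambda_0}|\leq\eps_N\lambda_0|\log\xi|\,e^{-\lambda_0/2}\ll\eps_N .
\]
In all cases \eqref{eq:range} holds, and Proposition \ref{prop:void} gives
\[
\big|\mu_S(\widetilde k_{\bT}\geq\tau)-e^{-\lambda_0}\big|
\ll(1+\lambda_0)^2e^{-\lambda_0/2}\eps_N+\eps_N\ll\eps_N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{th:weibull}]
For a finite set $\bT_0\subset[0,\infty)$ and $\tau\leq\tau_*$, put
\[
\mathsf p:=\mu\big(\Omega(\{z:\;I(z)\cap\bT_0\neq\emptyset\})\big).
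\]
Fix $n$ and let $\bT:=\bigcup_{i=1}^n(\bT_0+iR)$. As the integer $R$ tends to infinity,
$N(\bT)\to N:=nN(\bT_0)$, and Proposition \ref{prop:tests}(a),(b) shows that
\begin{equation}\label{eq:indep}
\mu_S(\widetilde k_{\bT}\geq\tau)\longrightarrow(1-\mathsf p)^n .
\end{equation}
It therefore suffices to find $\xi>0$ and, for every large $n$, a set $\bT_0$ such that
$\tau=\xi\tau_N$ satisfies
\begin{equation}\label{eq:sharp}
\big|(1-\mathsf p)^n-e^{-m\xi^d}\big|\gg\eps_N .
\end{equation}

\emph{Type I.} Take $\xi=1$ and $\bT_0=\{0,1,\dots,\ell\}$ with
$\ell=\lfloor d^{-1}\log n\rfloor$. Then $N\asymp n\log n$ and $e^\ell\leq1/\tau$. If
$v,v'\in\Lambda^*$ and both $I(v)$ and $I(v')$ meet $\bT_0$, then
$|\langle v,v'\rangle|\leq9\tau^2e^\ell\leq9\tau$ by Lemma \ref{lem:compare}(ii). The
values of $\langle\cdot,\cdot\rangle$ on $\Lambda$ lie in a fixed discrete subgroup of
$\bR$. So for small $\tau$ we get $\langle v,v'\rangle=0$, and hence $v=v'$. By
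\eqref{eq:siegel} and Lemma \ref{lem:compare}(iii),
\begin{equation}\label{eq:exact}
\mathsf p=m\tau^dN(\bT_0),
\end{equation}
which equals $m/n$. Now $|(1-m/n)^n-e^{-m}|\asymp1/n\asymp\eps_N$.

\emph{Types II and III.} Take $\xi=1$ and $\bT_0=\{0\}$, so that $N=n$. Since
$g_0\{z:0\in I(z)\}=\tau E_1$, Lemma \ref{lem:lower} gives $n\mathsf p\leq m-c\eps_N$.
Hence $(1-\mathsf p)^n\geq\exp(-m+c\eps_N-O(1/n))$, and \eqref{eq:sharp} follows because
$n\eps_N\to\infty$.

\emph{Type IV.} Take $\bT_0=\{0\}$ and $\xi<1$. By Proposition \ref{prop:volume}(i),
$\mathsf p=m\tau^2(\log(1/\tau)+O(1))$. Since $n\tau_N^2=\eps_N$, this means that
\[
n\mathsf p=m\xi^2\Big(1+\eps_N\big(\log(1/\xi)+O(1)\big)\Big),
\]
where the implied constant does not depend on $\xi$. A sufficiently small fixed $\xi$ gives
\eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sphere} and of \eqref{eq:md}]
The sphere is of type I, so Theorem \ref{th:sphere} follows from Theorem \ref{th:weibull}
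with $m_d=m$, the case $N<8$ being trivial. Fix a small $\tau$. The proof of
\eqref{eq:exact} also applies to $\bT_0=\{0\}$, and \eqref{eq:indep} with $n=1$ shows that
$\mu_{S^d}(k_t<\tau)\to m_d\tau^d$ as the integer $t$ tends to infinity.

On the other hand, $\{k_t<\tau\}$ is the union of the caps of radius $\tau/\sqrt{qe^t}$
about the reduced fractions $p/q\in S^d$ with $q<e^t$. These caps are disjoint, since
distinct rational points satisfy $\|p/q-p'/q'\|^2\geq2/(qq')$. By partial summation,
\[
\mu_{S^d}(k_t<\tau)\sim v_d\tau^de^{-dt/2}\sum_{p/q:\ q<e^t}q^{-d/2}
\longrightarrow2\gamma_dv_d\tau^d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
By \eqref{eq:cap}, the condition on the gaps is equivalent to $N(\bT_n)/|\bT_n|\to1$.
Theorem \ref{th:poisson} gives
\[
\mu_{S^d}\big(|\bT_n|^{1/d}\,\widetilde k_{\bT_n}\geq\xi\big)
=\exp\big(-m_d\xi^dN(\bT_n)/|\bT_n|\big)+o(1),
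\]
so this condition is equivalent to \eqref{eq:GO1}. Clearly \eqref{eq:GO2} implies
\eqref{eq:GO1}. Finally, Lemma \ref{lem:compare}(iii) shows that
$\sum_lN_l(\bT)=N(\bT)$ and $\sum_llN_l(\bT)=\sum_{t\in\bT}N(\{t\})=|\bT|$. If
$N(\bT_n)/|\bT_n|\to1$, it follows that $\sum_{l\geq2}N_l(\bT_n)=o(|\bT_n|)$ and
$N_1(\bT_n)\sim|\bT_n|$. Then \eqref{eq:GO2} follows from Theorem \ref{th:poisson} and
\eqref{eq:compound}.
\end{proof}

\end{document}
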